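\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Distance $3$ pairs by counting intersections]{Distance $3$ pairs of genus $2$ Heegaard splittings, by counting intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scharlemann, building on an example of Berge, found a $4$-component link in $(S^1\times S^2)\#(S^1\times S^2)$ on which generic Dehn surgery produces a manifold with two inequivalent genus $2$ Heegaard splittings, both of Hempel distance $3$. We give a short proof, for the same link, by counting intersections with two separating curves. The proof also gives an explicit generic condition for the splittings to be inequivalent.
\end{abstract}

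\maketitle

\section{Introduction}

In \cite{Be} Berge exhibits a closed $3$-manifold with two inequivalent genus $2$ Heegaard splittings of distance $3$, a possibility missing from the classification in \cite{RS}. In \cite{Sc} Scharlemann shows that generic surgery on a certain $4$-component link gives such a manifold. Both papers bound the distance by a condition on rectangles in a Heegaard diagram. To distinguish the splittings they prove, by a sequence of disk exchanges, that certain systems of non-separating disks are canonical. This reduces inequivalence to a comparison of intersection numbers, which is carried out in \cite{Be} for one example.

Here we prove Scharlemann's theorem (Theorem \ref{thm:main}) using just one separating meridian from each handlebody. These curves, $\Gamma$ and $\Lambda$, meet in eight points and do not depend on the surgery coefficients, so no Heegaard diagram of the surgered manifold has to be examined. A curve $C$ that misses a meridian of each handlebody would satisfy
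\[
i(C,\Lambda)\ \geq\ 2\,i(C,\Gamma)\ \geq\ 2\,i(C,\Lambda),
\]
and this is impossible because every curve meets $\Gamma\cup\Lambda$ (Section \ref{sect:criterion}). A second count shows that every other pair of separating meridians meets in more than eight points, and this replaces the disk exchanges (Section \ref{sect:unique}). Sections \ref{sect:hexagon} and \ref{sect:construct} apply the two counts to the link. Berge's rectangle criterion \cite[Theorem 2.7]{Sc} is not used, but for completeness Section \ref{sect:afterword} gives a brief proof of it too.

The link, the distant and remote coefficients, and the configuration in Lemma \ref{lemma:pair} are Scharlemann's. The exchange of two surgery curves, and the upper bound on distance, come from \cite{BS}. The idea of reading invariants from arcs on the two sides of a canonical separating meridian is Berge's; see \cite[Section 7]{Sc}. Our first count is a relative of Behrstock's inequality \cite{Bh}, particularly of Leininger's proof recorded in \cite{Ma}, and comparing intersection numbers with two fixed curves is familiar from ping-pong arguments for Dehn twists \cite{Is, HT}. None of these results is assumed below.

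\section{A counting criterion for Heegaard distance $3$} \label{sect:criterion}

Let $F$ be a closed orientable surface of genus $2$. A \emph{curve} is an essential simple closed curve in $F$, up to isotopy, and $i(\cdot,\cdot)$ is geometric intersection number. Curves are always placed in pairwise minimal position, without triple points; slightly perturbed hyperbolic geodesics will do. A \emph{meridian} of a handlebody is a curve bounding a disk in it. The \emph{distance} \cite{He} of a splitting $H\cup_F J$ is the least $n$ for which there are curves $C_0,\dots,C_n$, each disjoint from the next, with $C_0$ a meridian of $H$ and $C_n$ a meridian of $J$.

A separating curve cuts $F$ into two once-punctured tori, its \emph{sides}. An essential arc or non-separating curve in a side $T$ has a \emph{slope}, namely its class in $H_1(T,\partial T)\cong\mathbb Z^2$ up to sign. Write $\Delta(s,t)$ for the absolute value of the determinant of two slopes. A closed curve of slope $s$ meets an arc of slope $t$ at least $\Delta(s,t)$ times. Two arcs of these slopes meet at least $\Delta(s,t)-1$ times, since they can be closed up in a disk capping off $T$ with at most one new crossing.

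A separating meridian $\Gamma$ of $H$ bounds a disk that cuts $H$ into two solid tori. So each side of $\Gamma$ contains exactly one non-separating meridian, whose slope we call the \emph{meridian slope} of that side. A \emph{wave} is an arc in a side of $\Gamma$ that has the meridian slope. The first lemma is the usual outermost disk argument.

\begin{lemma} \label{lemma:wave}
If a meridian $D$ of $H$ crosses $\Gamma$, then at least two of the arcs into which $\Gamma$ cuts $D$ are waves. Hence every meridian $D\neq\Gamma$ contains an arc or closed curve of meridian slope in some side of $\Gamma$.
\end{lemma}

\begin{proof}
Choose disks bounded by $D$ and $\Gamma$ that meet only in arcs. The first disk has at least two outermost subdisks. Each lies in one of the two solid tori, and its boundary is an essential arc of a side, closed up in the disk bounded by $\Gamma$. It is therefore a meridian disk of that solid torus. If instead $D\neq\Gamma$ misses $\Gamma$, then $D$ is the non-separating meridian in one of the sides.
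\end{proof}

\begin{defin} \label{defin:pair}
Separating curves $\Gamma,\Lambda$ form an \emph{octagonal pair} if $i(\Gamma,\Lambda)=8$ and each side of either curve meets the other curve in two arcs of one slope $u$ and two arcs of another slope $v$. A slope $s$ in that side has \emph{type} and \emph{norm}
\[
[s]=\{\Delta(s,u),\Delta(s,v)\},\qquad \|s\|=\Delta(s,u)+\Delta(s,v).
\]
It is \emph{$k$-far} if $\Delta(s,t)\geq2$ for every slope $t$ with $\|t\|\leq k$.
\end{defin}

The arcs are disjoint, so $\Delta(u,v)=1$. Thus $u,v$ is a basis, and $mu+nv$ has type $\{|m|,|n|\}$. Adding up crossings with the four arcs shows that, in any of the four sides,
\begin{equation} \label{eq:cross}
\text{an arc of slope $t$ meets the other curve at least $2\|t\|-4$ times.}
\end{equation}

For the rest of this section and the next, $H\cup_FJ$ is a Heegaard splitting and $\Gamma,\Lambda$ is an octagonal pair, with $\Gamma$ a meridian of $H$ and $\Lambda$ a meridian of $J$. The sides $F_A,F_B$ of $\Gamma$ have meridian slopes $a,b$ in $H$. The sides $F_X,F_Y$ of $\Lambda$ have meridian slopes $x,y$ in $J$.

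\begin{lemma} \label{lemma:count}
If $a$ and $b$ are $k$-far and the curve $C$ misses a meridian $D$ of $H$, then $i(C,\Lambda)\geq(k-1)\,i(C,\Gamma)$.
\end{lemma}

\begin{proof}
We may assume that $C$ crosses $\Gamma$, so $D\neq\Gamma$. By Lemma \ref{lemma:wave}, $D$ contains an arc or curve of meridian slope in some side, say $F_A$. Each of the $\frac12 i(C,\Gamma)$ arcs of $C\cap F_A$ then has a slope $t$ with $\Delta(a,t)\leq1$. Hence $\|t\|\geq k+1$, and by \eqref{eq:cross} the arc meets $\Lambda$ at least $2k-2$ times.
\end{proof}

\begin{thm} \label{thm:criterion}
If $a,b$ are $3$-far and $x,y$ are $2$-far, then $H\cup_FJ$ has distance at least $3$.
\end{thm}

\begin{proof}
Otherwise some curve $C$ misses a meridian of each handlebody. Lemma \ref{lemma:count}, applied to $H$ and then to $J$, gives
$i(C,\Lambda)\geq2\,i(C,\Gamma)\geq2\,i(C,\Lambda)$, so $C$ misses both $\Gamma$ and $\Lambda$. But a curve that misses $\Gamma$ is either $\Gamma$ itself or a non-separating curve in a side, whose slope cannot equal both $u$ and $v$. In either case it meets $\Lambda$.
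\end{proof}

\section{Uniqueness of the octagonal pair} \label{sect:unique}

Two splittings are \emph{equivalent} if a homeomorphism of the manifolds carries one Heegaard surface to the other. It may reverse orientation or interchange the handlebodies.

\begin{prop} \label{prop:unique}
Suppose $a,b,x,y$ are all $3$-far. If $D$ and $E$ are separating meridians of $H$ and $J$ respectively, and $(D,E)\neq(\Gamma,\Lambda)$, then $i(D,E)\geq10$.
\end{prop}

\begin{proof}
By symmetry assume $E\neq\Lambda$. It suffices to show that
\[
i(E,\Lambda)+10\ \leq\ i(E,\Gamma)\ \leq\ i(E,\Lambda)+i(E,D).
\]

Distinct separating curves in $F$ cross, so $E$ contains a wave for $J$, say in $F_X$. Let $[x]=\{m,n\}$ with $m\leq n$. Since $x$ is $3$-far, each of $m$, $n-m$ and $|n-2m|$ is at least $2$. Thus either $m=2$ and $n\geq6$, or $m\geq3$ and $n\geq5$. So $\|x\|\geq8$, and by \eqref{eq:cross} the wave meets $\Gamma$ at least $12$ times. As in Lemma \ref{lemma:count}, each of the other $\frac12i(E,\Lambda)-1$ arcs of $E\cap F_X$ meets $\Gamma$ at least twice. This gives the first inequality.

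The second is trivial if $D=\Gamma$. Otherwise $D$ contains two waves. Consider an arc of $E$ in a side of $\Gamma$. If its slope has norm at least $3$, it meets $\Lambda$ at least twice, by \eqref{eq:cross}. If not, it meets every wave in that side, because $a$ and $b$ are $2$-far. So if the two waves lie in the same side, each of the $\frac12i(E,\Gamma)$ arcs of $E$ in that side meets $D\cup\Lambda$ at least twice. If they lie in different sides, each of the $i(E,\Gamma)$ arcs of $E-\Gamma$ meets $D\cup\Lambda$ at least once. Either way the second inequality follows.
\end{proof}

\begin{cor} \label{cor:invariant}
Among splittings having an octagonal pair with four $3$-far meridian slopes, the unordered pair of unordered pairs
\[
\bigl\{\,\{[a],[b]\},\ \{[x],[y]\}\,\bigr\}
\]
is an invariant of equivalence.
\end{cor}

\begin{proof}
By Proposition \ref{prop:unique}, an equivalence carries one octagonal pair to the other, after an isotopy. It then matches the sides, their meridian slopes, and their pairs $\{u,v\}$.
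\end{proof}

\section{Construction preliminaries: a hexagon of curves} \label{sect:hexagon}

The six roots of $z^6=-1$ divide the unit circle of the Riemann sphere into edges $e_k$, $k\in\mathbb Z/6$, where $e_k$ has its midpoint at angle $k\pi/3$. Let $\ell_k$ be the circle through $0$, $\infty$ and the midpoints of $e_k$ and $e_{k+3}$. Take $F$ to be the double cover of the sphere branched at the six roots, and let $c_k$ and $\gamma_k$ be the preimages of $e_k$ and $\ell_k$. Each $c_k$ crosses $c_{k\pm1}$ once and misses the other $c_j$. The curve $\gamma_k$ separates $c_{k+1}\cup c_{k+2}$ from $c_{k+4}\cup c_{k+5}$.

Let $\tau$ be a lift to $F$ of the left Dehn twist about the real circle $\ell_0$. It is a half-twist about $\gamma_0$, and it preserves each of $c_1,c_2,c_4,c_5$. Put
\[
\Gamma=\gamma_2,\qquad \Lambda=\tau(\gamma_1).
\]
Name their sides, and a basis $\mu,\lambda$ for each side, as follows.
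\[
\begin{array}{c|cccc}
 & F_A & F_B & F_X & F_Y\\ \hline
\text{boundary} & \Gamma & \Gamma & \Lambda & \Lambda\\
\mu & c_1 & c_3 & \tau(c_3) & c_5\\
\lambda & c_0 & c_4 & c_2 & \tau(c_0)
\end{array}
\]
Given an orientation of $F$, orient these curves so that $\mu\cdot\lambda=1$ in $F_A,F_B$ and $\mu\cdot\lambda=-1$ in $F_X,F_Y$. Write $p/q$ for the slope $p\mu+q\lambda$.

Let $\rho$ and $\kappa$ be lifts of $z\mapsto1/z$ and $z\mapsto\bar z$. Both send $c_k$ to $c_{-k}$, preserve $\gamma_0$, and interchange $\gamma_1$ and $\gamma_2$. Since $\rho$ preserves orientation and $\kappa$ reverses it, $\rho\tau=\tau\rho$ and $\kappa\tau=\tau^{-1}\kappa$. (These hold up to isotopy and the covering involution, which preserves all our curves.) So $\tau\kappa$ interchanges $\Gamma$ and $\Lambda$. By the table it carries $F_A$ to $F_Y$ and $F_B$ to $F_X$, taking slope $p/q$ to slope $p/q$.

\begin{lemma} \label{lemma:pair}
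The curves $\Gamma,\Lambda$ form an octagonal pair. For a suitable orientation of $F$, the slopes $u,v$ are $\infty,-1$ in $F_A$ and $F_Y$, and are $0,1$ in $F_B$ and $F_X$.
\end{lemma}

\begin{proof}
The circle $\ell_1$ runs from $\infty$ through $e_1$ to $0$, and then through $e_4$ back to $\infty$. The twist inserts the circuit $0,1,\infty,-1,0$ of $\ell_0$ at $0$, and the oppositely directed circuit $\infty,1,0,-1,\infty$ at $\infty$. So the image of $\Lambda$ in the sphere crosses the edges in the cyclic order
\[
(e_1\ e_0)\ (e_3\ e_4)\ (e_0)\ (e_3).
\]
Straighten its chords in the two disks bounded by the unit circle. Since $\ell_2$ separates $e_0\cup e_1$ from $e_3\cup e_4$, it now cuts the curve into the four arcs shown by the parentheses.

Each arc has two lifts, and these have the same slope because the covering involution acts as $-1$ on homology. Their crossings with $\mu$ and $\lambda$ are listed in the parentheses. In order, the slopes are therefore $\pm1$ in $F_A$, $\pm1$ in $F_B$, $\infty$ in $F_A$, and $0$ in $F_B$. All eight arcs are essential, so $i(\Gamma,\Lambda)=8$.

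The chords from $e_1$ to $e_0$ and from $e_3$ to $e_4$ both lie in the unit disk, so reflection in $\ell_2$ interchanges the first two arcs, up to isotopy. It reverses orientation and interchanges $e_1$ with $e_3$ and $e_0$ with $e_4$. Hence the two signs are opposite, and we orient $F$ to make the first negative. Applying $\tau\kappa$ gives the statement for $F_X$ and $F_Y$.
\end{proof}

Consequently the type of a slope is
\begin{equation} \label{eq:type}
[p/q]=\begin{cases}\{|q|,|p+q|\}&\text{in $F_A$ and $F_Y$,}\\
\{|p|,|p-q|\}&\text{in $F_B$ and $F_X$.}\end{cases}
\end{equation}
The conditions on surgery coefficients used in \cite{Sc} are the following.

\begin{defin}
A slope $s$ is \emph{distant} if $\Delta(s,t)\geq2$ for $t=0,\infty,\pm1,\pm2,\pm\frac12$. It is \emph{remote} if the same holds also for $t=\pm3,\pm\frac13,\pm\frac23,\pm\frac32$.
\end{defin}

In $F_A$ and $F_Y$ the slopes of norm at most $2$ are $\infty,-1,0,-2$, and those of norm $3$ are $1,-3,-\frac12,-\frac32$. In $F_B$ and $F_X$ they are the negative reciprocals of these. So in all four sides \emph{distant slopes are $2$-far and remote slopes are $3$-far.}

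\section{The construction} \label{sect:construct}

Let $H_0$ and $J_0$ be two copies of the handlebody with boundary $F$ in which $c_1$ and $c_5$ bound disks. Then
\[
N=H_0\cup_FJ_0\cong(S^1\times S^2)\#(S^1\times S^2),
\]
which we orient so that $F=\partial H_0=-\partial J_0$. Each curve $\mu$ in the table is equal to or disjoint from each of $c_1,c_5$, so it is a meridian of both handlebodies. So are $\Gamma$ and $\Lambda$, each being a band sum of two copies of a curve $\mu$.

Define $L=K_A\cup K_B\cup K_X\cup K_Y$ using the four curves $\lambda$, framed by $F$. The component $K_A$ is $c_0$ pushed into $H_0$, the component $K_Y$ is $\tau(c_0)$ pushed into $J_0$, and $K_B=c_4$ and $K_X=c_2$. This is the link of \cite[Section 6]{Sc}, where $\gamma_0,\gamma_1,\gamma_2$ are called $\Gamma_A,\Gamma_B,\Gamma$, and $c_0,c_4,c_2$ are called $\lambda_A,\lambda_B,\lambda_{AB}$. Let $M(a,b,x,y)$ be the result of surgery on $K_A,K_B,K_X,K_Y$ with coefficients $a,b,x,y$.

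Push $K_B$ into $H_0$ and $K_X$ into $J_0$. The components of $L$ become the cores of the four solid tori into which disks bounded by $\Gamma$ and $\Lambda$ cut $H_0$ and $J_0$ respectively. Surgery on the core of a solid torus gives a solid torus. So $F$ becomes the surface of a Heegaard splitting $\Sigma=\Sigma(a,b,x,y)$ of $M(a,b,x,y)$, in which $\Gamma$ and $\Lambda$ are still meridians and the meridian slopes are $a,b,x,y$.

Alternatively, push $K_X$ into $H_0$ and $K_B$ into $J_0$. Since $\rho$ interchanges $c_1$ and $c_5$, it extends over each handlebody, giving an orientation-preserving homeomorphism of $N$. This preserves $K_A$ and $K_Y$, interchanges $K_B$ and $K_X$, and respects the framings. It carries the second position of $L$ to the first. So $F$ gives a second Heegaard splitting $\Sigma'$ of $M(a,b,x,y)$, and
\begin{equation} \label{eq:swap}
\Sigma'\ \text{ is equivalent to }\ \Sigma(a,x,b,y).
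\end{equation}

\begin{thm} \label{thm:main}
The genus $2$ splittings $\Sigma,\Sigma'$ of $M(a,b,x,y)$ have the following properties.
\begin{itemize}
\item If $a,b$ are remote and $x,y$ are distant, $\Sigma$ has distance exactly $3$. If $a,x$ are remote and $b,y$ are distant, so does $\Sigma'$.
\item If all four coefficients are remote, and their types \eqref{eq:type} satisfy $[a]\neq[y]$ and $[b]\neq[x]$, then $\Sigma$ and $\Sigma'$ are inequivalent.
\end{itemize}
These conditions are generic: among quadruples of coefficients $p/q$ with $|p|,|q|\leq R$, the proportion failing any of them is $O(1/R)$.
\end{thm}

\begin{proof}
Each of the curves $\Gamma,c_4,c_2,\Lambda$ misses the next, so $\Sigma$ has distance at most $3$. Lemma \ref{lemma:pair} and Theorem \ref{thm:criterion} give the lower bound. The statement for $\Sigma'$ follows from \eqref{eq:swap}.

Suppose all four coefficients are remote and the splittings are equivalent. By \eqref{eq:swap} and Corollary \ref{cor:invariant}, the pair $\{[a],[b]\}$ equals either $\{[a],[x]\}$ or $\{[b],[y]\}$. So $[b]=[x]$ or $[a]=[y]$.

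Finally, the number of slopes with $|p|,|q|\leq R$ has order $R^2$. Those that are not remote lie on finitely many lines in the $(p,q)$-plane, so they number $O(R)$. At most four slopes have any given type. The estimate follows.
\end{proof}

For example, $(a,b,x,y)=(\frac92,\frac92,\frac{11}2,\frac{11}2)$ satisfies all the conditions. Some condition beyond remoteness is necessary, since by \eqref{eq:swap} the splittings are equivalent whenever $b=x$.

\section{Afterword: Berge's rectangle criterion} \label{sect:afterword}

Let $H\cup_FJ$ be any genus $2$ splitting, $\Gamma$ a separating meridian of $H$, and $X,Y$ disjoint, non-parallel, non-separating meridians of $J$. An \emph{$X$-rectangle} in a side of $\Gamma$ is the region between two parallel arcs of $X$, provided its interior misses $X\cup Y$. Its slope is that of the arcs, and its \emph{denominator} is $\Delta$ of this slope and the meridian slope of the side. Define $Y$-rectangles likewise.

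\begin{thm}[Berge; {\cite[Theorem 2.7]{Sc}}]
Suppose each side of $\Gamma$ contains two $X$-rectangles whose denominators are at least $2$ and differ by at least $2$, and also two such $Y$-rectangles. Then the splitting has distance at least $3$.
\end{thm}

\begin{proof}
Suppose $C$ misses a meridian of $H$ and a meridian $E$ of $J$. We may take $E$ non-separating, since a curve that misses a separating meridian misses one of its sides.

We claim that some arc of $C-(X\cup Y)$ has both ends on $X$. If $C=\Gamma$, take an end of an $X$-rectangle. Otherwise, by Lemma \ref{lemma:wave}, some side, with meridian slope $a$, contains either all of $C$ or an arc of $C$ of slope $t$ with $\Delta(t,a)\leq1$. Let $u\neq v$ be the slopes of the two given $X$-rectangles there. By hypothesis each of $u,v,u\pm v$ has $\Delta\geq2$ with $a$. So in the second case $t$ is none of these, and $\Delta(t,u)\geq2$ or $\Delta(t,v)\geq2$. In both cases $C$ meets every arc running the length of one of the rectangles, and so crosses that rectangle from $X$ to $X$. This proves the claim. Likewise some arc has both ends on $Y$.

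We finish with a standard count of endpoints (compare \cite[Section 2]{Be}). Cut $F$ along $X\cup Y$ to get a sphere with four boundary circles $X^\pm,Y^\pm$, and put $G=C\cup E$. Suppose an arc of $G$ has both ends on one circle, say $X^+$. It cuts off an annulus containing just one other boundary circle $V$. Every arc from $V$ ends on $X^+$, so $V$ carries fewer endpoints than $X^+$. Hence $V=Y^\pm$, $i(G,Y)<i(G,X)$, and no arc joins $Y^+$ to $Y^-$. The arc of $C$ with both ends on $Y$ then has both ends on one circle, and the same reasoning gives $i(G,X)<i(G,Y)$, a contradiction.

So there is no such arc. It follows that $C$ joins $X^+$ to $X^-$ and $Y^+$ to $Y^-$. It also follows that $E$ misses $X\cup Y$, since an outermost subdisk would provide such an arc. Being non-separating in $F$, the curve $E$ separates $X^+$ from $X^-$ or $Y^+$ from $Y^-$. So $E$ meets $C$, a contradiction.
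\end{proof}

\begin{thebibliography}{HT}

\bibitem[Bh]{Bh} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006), 1523--1578.

\bibitem[Be]{Be} J. Berge, \emph{A closed orientable $3$-manifold with distinct distance three genus two Heegaard splittings}, arXiv:0912.1315.

\bibitem[BS]{BS} J. Berge and M. Scharlemann, \emph{Multiple genus $2$ Heegaard splittings: a missed case}, Algebr. Geom. Topol. \textbf{11} (2011), 1781--1792.

\bibitem[HT]{HT} H. Hamidi-Tehrani, \emph{Groups generated by positive multi-twists and the fake lantern problem}, Algebr. Geom. Topol. \textbf{2} (2002), 1155--1178.

\bibitem[He]{He} J. Hempel, \emph{$3$-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001), 631--657.

\bibitem[Is]{Is} A. Ishida, \emph{The structure of subgroup of mapping class groups generated by two Dehn twists}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{72} (1996), 240--241.

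\bibitem[Ma]{Ma} J. Mangahas, \emph{Uniform uniform exponential growth of subgroups of the mapping class group}, Geom. Funct. Anal. \textbf{19} (2010), 1468--1480.

\bibitem[RS]{RS} H. Rubinstein and M. Scharlemann, \emph{Genus two Heegaard splittings of orientable three-manifolds}, Geom. Topol. Monogr. \textbf{2} (1999), 489--553.

\bibitem[Sc]{Sc} M. Scharlemann, \emph{Berge's distance $3$ pairs of genus $2$ Heegaard splittings}, arXiv:1002.4887.

\end{thebibliography}

\end{document}
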